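\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\RP{\mathbb{RP}^2}
\newcommand\SO{\mathrm{SO}}
\newcommand\OO{\mathrm{O}}
\newcommand\id{\mathrm{id}}
\newcommand\Diff{\mathcal D}
\newcommand\DiffId{\mathcal D_{\id}}
\newcommand\Stab{\mathcal S}
\newcommand\Orb{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cI{\mathcal I}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cJ{\mathcal J}
\newcommand\mm{\mathfrak m}
\newcommand\Morse{\mathrm{Morse}}

\title[Fundamental groups of orbits on all surfaces]
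{Fundamental groups of orbits of smooth functions on arbitrary compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a smooth map from a compact connected surface $M$ to the line or the circle, and let $\Orb(f)$ be its orbit under the diffeomorphisms of $M$.
Maksymenko determined which groups occur as $\pi_1\Orb(f)$ when $M$ is orientable, is not a sphere or a torus, and $f$ has homogeneous singularities. The torus was settled later.
We determine these groups for all remaining surfaces: the sphere and every non-orientable surface, including the projective plane and the Klein bottle.

On every surface we allow arbitrary critical points of finite Milnor number.
For the sphere and the projective plane we also find the homotopy types of the orbits. In general they are not products with $\SO(3)$, contrary to a conjecture of Mazhar and Maksymenko.
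\end{abstract}

\maketitle

\section{Introduction}
Throughout, $M$ is a compact connected smooth surface and $P$ is $\R$ or $S^1=\R/\Z$.
For a closed set $X\subset M$, the group $\Diff(M,X)$ of diffeomorphisms fixed on $X$ acts on $C^\infty(M,P)$ by $h\cdot f=f\circ h^{-1}$.
We write $\Stab(f,X)$ and $\Orb(f,X)$ for the stabilizer and the orbit of $f$, and drop $X$ when it is empty.
All these spaces carry the $C^\infty$ topology.
The path components of $\id$ and of $f$ are $\DiffId(M,X)$ and $\Orb_f(f,X)$, and $\Stab'(f,X)=\Stab(f)\cap\DiffId(M,X)$.

Maksymenko \cite[Theorem 1.10]{M14}, see also \cite{M20}, proved that on an orientable surface other than $S^2$ and $T^2$ the groups $\pi_1\Orb(f)$ form an explicit class $\cP$ of iterated wreath products.
The torus was treated by Maksymenko and Feshchenko \cite{MF,Fe}.
Kuznietsova and Maksymenko \cite{KM} found the general form of $\pi_1\Orb(f)$ on non-orientable surfaces other than $\RP$ and the Klein bottle. Their formula contains unspecified involutions, and they left the realization problem on general non-orientable surfaces open.
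Mazhar and Maksymenko \cite{MM} divided the functions on the Klein bottle into three types and handled one of them.
For the sphere, Kudryavtseva \cite{Ku13} has a product formula under a hypothesis on fixed critical points, and Kravchenko and Maksymenko \cite{KrM} studied the finite quotient of $\pi_1\Orb(f)$ acting on the Kronrod--Reeb graph.
The sphere, $\RP$ and the Klein bottle are listed as unfinished in \cite{MM}.
All these computations concern Morse or homogeneous singularities.

Theorem~\ref{th:main} below gives the exact list of groups for every surface that remained, and replaces homogeneity by finiteness of the Milnor number.

\subsection{Preliminaries}
Let $\cE(M,P)$ be the set of smooth maps $f:M\to P$ satisfying two axioms.

\smallskip\noindent
{\bf Axiom (B).} {\it On $\partial M$ the map $f$ is locally constant and has no critical points.}

\smallskip\noindent
{\bf Axiom (M).} {\it At each critical point the partial derivatives of $f$ generate an ideal of finite codimension in the algebra of smooth germs.}

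\smallskip
The class $\cF(M,P)$ of \cite{M14} is defined by (B) and the requirement that each critical germ be equivalent to a homogeneous polynomial without multiple factors. We have
\[ \Morse(M,P)\subset\cF(M,P)\subset\cE(M,P). \]
The last class admits every finitely determined singularity, in particular all those of types $A$, $D$, $E$.
Critical points of infinite Milnor number are not treated in this paper.

A \emph{weak equivalence} is a weak homotopy equivalence, and $\simeq$ denotes a chain of such maps.
We use the following known results.

\begin{theorem}\label{th:known}
{\rm1)} For $f\in\cE(M,P)$ the map $\Diff(M)\to\Orb(f)$ is a Serre fibration.

In {\rm2)--5)} let $f$ be Morse.

{\rm2)} If $X$ is a union of boundary circles, or a subsurface bounded by regular level circles, then $\Diff(M,X)\to\Orb(f,X)$ is a Serre fibration.

{\rm3)} If $X\ne\varnothing$ is a union of boundary circles, then $\Orb_f(f,X)=\Orb_f(f)$, and the boundary map $\pi_1\Orb(f)\to\pi_0\Stab'(f,X)$ is an isomorphism.

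{\rm4)} Let $M$ be a disk with one critical point or a cylinder with none, and let $C$ be a boundary circle. Then $\Stab(f,C)$ and $\Orb_f(f)$ are weakly contractible.

{\rm5)} If $\chi(M)<0$, then $\pi_1\Orb(f)\cong\prod_i\pi_1\Orb(f|_{Y_i})$ for some disjoint disks, cylinders and M\"obius bands $Y_i\subset M$ bounded by regular level circles.
\end{theorem}

Statement 1) is Sergeraert's theorem on functions of finite codimension \cite{Se}, in the form given in \cite[\S11]{M06} and \cite[Theorem 4.2]{KM}.
For 2)--5) see \cite{M12}, \cite[Theorem 1.4, Lemma 3.6]{M14} and \cite[Theorem 1.2]{KM}.

We also need some classical facts on diffeomorphism groups \cite{Sm,EE,ES,Gr}.
The group $\DiffId(M)$ is contractible if $\chi(M)<0$.
So is $\Diff(Y,C)$ when $Y$ is a disk, a cylinder or a M\"obius band and $C$ is one boundary circle, and so is its subgroup of maps infinitely tangent to the identity along $C$.
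For $\chi(M)\geq0$ give $M$ a standard round or flat metric, and let $\Lambda$ be the identity component of the isometry group.
Then $\Lambda\subset\DiffId(M)$ is a homotopy equivalence. By uniformization, each finite subgroup of $\DiffId(M)$ is conjugate into $\Lambda$ by an element of $\DiffId(M)$.
For the disk and the cylinder the same two assertions hold for $\OO(2)$ inside the group of diffeomorphisms preserving each boundary circle.

\subsection{Wreath products and involutions}
Let $C$ be a group, $\gamma$ an automorphism with $\gamma^2=\id$, and $m\geq1$.
Put $C\wr_{m,\gamma}\Z=C^m\rtimes\Z$, where the generator of $\Z$ acts by
\[ (c_0,\dots,c_{m-1})\mapsto(c_1,\dots,c_{m-1},\gamma c_0). \]
For $\gamma=\id$ we write $C\wr_m\Z$. This group has the central element $\tau_m=(1,\dots,1;m)$.
The class $\cP$ of \cite{M14} is generated from the trivial group by direct products and the operations $B\mapsto B\wr_m\Z$.
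Thus its members are the finite products of groups $B\wr_m\Z$ with $B\in\cP$. Empty products are always allowed.

\begin{definition}\label{df:I}
Let $\cI$ be the smallest class of groups with involution such that:
\begin{enumerate}
\item for $B\in\cP$, the group $B\times B$ with the exchange of factors is in $\cI$;
\item $\cI$ is closed under direct products;
\item if $(C,\gamma),(C',\gamma')\in\cI$ and $m\geq1$, then $\bigl((C\times C')\wr_m\Z,\sigma\bigr)\in\cI$, where
\[ \sigma\bigl((c_i,c_i')_{i\in\Z_m};\,k\bigr)=\bigl((\gamma c_{-i},\gamma'c'_{-1-i})_{i\in\Z_m};\,-k\bigr). \]
\end{enumerate}
For $g\geq0$ let $\cP_g$ be the class of groups
\[ A\times\prod_{j=1}^k\bigl(C_j\wr_{m_j,\gamma_j}\Z\bigr),\qquad A\in\cP,\quad(C_j,\gamma_j)\in\cI,\quad 0\leq k\leq g. \]
\end{definition}

\subsection{Polyhedral groups}\label{ss:poly}
A \emph{marked pair} $(A,\tau)$ is a finite product of pairs $(B\wr_m\Z,\tau_m)$ with $B\in\cP$.
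A \emph{marked triple} $(A,\tau,\sigma)$ is a finite product of triples $\bigl((C\times C')\wr_m\Z,\tau_m,\sigma\bigr)$ from Definition~\ref{df:I}(3).
For a pair put
\[ \widehat A=(A\times\R)/\langle(\tau,-1)\rangle. \]
This is an extension of $\SO(2)=\R/\Z$ with kernel $A$.
For a triple let $\widehat A$ be the semidirect product of this group with $\Z_2$ acting by $(a,t)\mapsto(\sigma a,-t)$. It is an extension of $\OO(2)$ with kernel $A$, and the generator of $\Z_2$ lies over the reflection $s(z)=\bar z$.

Let $G$ be a finite group of isometries of $M$, and let $X$ be a finite invariant set of interior points with an orthonormal frame at each point.
Denote by $c(g,x)\in\OO(2)$ the matrix of $dg:T_xM\to T_{gx}M$.
A \emph{labelling} assigns to each $x\in X$ a marked pair or triple $A_x$ depending only on the orbit of $x$. A pair is allowed only if all the matrices $c(g,x)$ along that orbit lie in $\SO(2)$.

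\begin{definition}\label{df:poly}
Let $M$ be $S^2$ or $\RP$. For a finite subgroup $G\subset\SO(3)$ with preimage $G^*\subset S^3$, and a labelled set $X\subset M$, put
\begin{gather*}
\Pi(G,X)=\Bigl\{(g,(a_x))\in G^*\times\prod_{x\in X}\widehat A_x \ \Big|\ a_x\text{ lies over }c(g,x)\text{ for all }x\Bigr\},\\
(g,(a_x))\,(h,(b_x))=(gh,(a_{hx}b_x)).
\end{gather*}
Let $\cP(M)$ be the class of all these groups.
\end{definition}

So $\Pi(G,X)$ is an explicit extension of $G^*$ with kernel $\prod_xA_x$. On $S^2$ pairs suffice as labels. On $\RP$ triples are needed, because an element of order two fixes a projective line.

\subsection{Main results}

\begin{theorem}\label{th:main}
For every compact connected surface $M$ the classes
\[ \{\pi_1\Orb(f)\mid f\in\Morse(M,P)\},\qquad\{\pi_1\Orb(f)\mid f\in\cE(M,P)\} \]
coincide. For $M\neq T^2$ they consist exactly of the following groups:
\begin{center}\rm
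\begin{tabular}{l|l}
$M$ & groups\\\hline
the sphere & $\cP(S^2)$ and the trivial group\\
the projective plane & $\cP(\RP)$\\
the M\"obius band & the non-trivial groups of $\cP_1$\\
the Klein bottle & the non-trivial groups of $\cP_2$\\
non-orientable of genus $g$, $\chi(M)<0$ & $\cP_g$\\
orientable, other than $S^2$ and $T^2$ & $\cP$
\end{tabular}
\end{center}
\end{theorem}

For maps in $\cF(M,P)$ the last row is the theorem of \cite{M14}. For $T^2$ the first assertion extends the list of \cite{MF,Fe} to $\cE(T^2,P)$.
That assertion comes from a stronger statement.

\begin{theorem}\label{th:reduction}
For each $f\in\cE(M,P)$ there is a Morse map $f':M\to P$ such that $\Orb_f(f)\simeq\Orb_{f'}(f')$.
\end{theorem}

On $S^2$ and $\RP$ the orbits are not aspherical, so their homotopy types require a separate statement.

\begin{theorem}\label{th:type}
Let $M$ be $S^2$ or $\RP$, and $f\in\cE(M,P)$. Then either $M=S^2$ and $\Orb_f(f)\simeq S^2$, or
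\[ \Orb_f(f)\simeq\Bigl(\SO(3)\times\prod_{x\in X}F_x\Bigr)\Big/G \]
for a finite group $G\subset\SO(3)$ and a labelled set $X\subset M$. Here $F_x$ is the closed flat manifold with fundamental group $A_x$ constructed in \S\ref{ss:models}. Every such quotient occurs for a Morse map.
\end{theorem}

\begin{remark}
Taking $X=\varnothing$ shows that every space form $S^3/G^*$ occurs, for example the Poincar\'e homology sphere.
Conjecture 2.4.5 of \cite{MM} predicts instead a product of $\SO(3)$ with a free quotient of a torus. It therefore fails on both surfaces, already for Morse functions.
A simple counterexample is $x^2+2y^2+3z^2$, on $S^2$ or on $\RP$. Proposition~\ref{pr:split} applies to it with $G$ the group of diagonal rotations and gives $\Orb_f(f)\simeq S^3/Q_8$, where $Q_8$ is the quaternion group. The extra symmetry of such a function on $\RP$ was noticed in \cite[\S3]{M10}.
There is no conflict with \cite{Ku13}, where more than $\chi(M)$ critical points are assumed to be fixed by $\Stab'(f)$; see \cite[Theorem 1.2]{M20}.
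\end{remark}

\begin{remark}
The groups $C\wr_{m,\gamma}\Z$ appear, in other notation, in \cite{KM}. What is new in the rows for the M\"obius band and for $\chi(M)<0$ is the class $\cI$ and the realization.
The restriction to $\cI$ is necessary; see Remark~\ref{rm:KM}.
\end{remark}

\begin{remark}
Cutting $M$ along an invariant critical component is the method of \cite{M14}. We carry the action of $\OO(2)$ on the orbit through the induction, in a way similar to Budney's description of spaces of knots \cite{Bu}.
Lemma~\ref{lm:local} is a version of J\"anich's theorem on symmetry groups of finitely determined germs \cite{Ja}, proved by Tougeron's method \cite{To}.
A different reduction of $A_\mu$-singularities to labelled Morse functions, on closed orientable surfaces, is due to Kudryavtseva \cite{Ku16}.
\end{remark}

\section{Critical level sets}
In this section $f\in\cE(M,P)$.
Let $z$ be a critical point, regarded as $0\in\R^2$ with $f(0)=0$. Let $\mm$ be the maximal ideal of the algebra of germs, and $J$ the ideal generated by the partial derivatives of $f$.
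By (M) we can fix $r\geq2$, the same for all critical points, with $\mm^{r+1}\subset\mm J^2$.
Let $\cJ_z$ be the group of $r$-jets of germs of diffeomorphisms $h$ that fix $z$ and satisfy $j^r(f\circ h)=j^rf$. Let $\cJ_z^\circ$ be its identity component.

\begin{lemma}\label{lm:local}
Suppose $z$ is not a non-degenerate local extremum.
\begin{enumerate}
\item In suitable coordinates $f$ is a polynomial invariant under a finite group $L_z\subset\OO(2)$ that meets each component of $\cJ_z$ exactly once. The group $\cJ_z^\circ$ is torsion free and diffeomorphic to a Euclidean space.
\item Let $h_u$ be a continuous family, with compact parameter space, of $f$-preserving embeddings of a neighbourhood of $z$ that fix $z$ and have jets in $\cJ^\circ_z$. Then on a smaller neighbourhood there are $f$-preserving embeddings $h_{u,t}$ fixing $z$, smooth in $t\in[0,1]$ and continuous in $u$, with $h_{u,0}=h_u$ and $h_{u,1}=\id$.
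\end{enumerate}
\end{lemma}

\begin{proof}
We first attach to each $\rho\in\mm^{r+1}$ a germ $\phi_\rho$, tangent to the identity, such that $f\circ\phi_\rho=f+\rho$.
Taylor's formula and the choice of $r$ give $\rho=\nabla f^{\,T}R\,\nabla f$, where the matrix $R(x)$ depends linearly and continuously on $\rho$, and $R(0)=0$.
Write $f(x+v)=f(x)+\nabla f^{\,T}v+v^TH(x,v)v$.
The map $\phi_\rho(x)=x+U\nabla f(x)$ has the required property if
\[ U+U^TH(x,U\nabla f)\,U=R. \]
The implicit function theorem gives a smooth solution $U=U(x,R)$ near $(0,0)$ with $U(x,0)=0$.
Thus $\phi_0=\id$, and $\phi_\rho$ depends on parameters as continuously or smoothly as $\rho$ does.

(1) The group $\cJ_z$ is real algebraic, so it has finitely many components. Hence it has a maximal compact subgroup $L$, unique up to conjugacy, and is diffeomorphic to $L\times\R^d$ \cite[Chapter XV]{Ho}.
The jet $\int_L(dk)^{-1}\circ k$, taken over $k\in L$ with the Haar probability measure, conjugates $L$ to a linear group. So we may assume $L\subset\OO(2)$.
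The Taylor polynomial $p=j^rf$ is then $L$-invariant. The coordinate change $\phi_{p-f}$ turns $f$ into $p$, and $p$ defines the same group of jets.
If $L$ were infinite, then $p=q(x^2+y^2)$. Here $q'(0)=0$ by hypothesis, so $J\subset(x^2+y^2)$, which contradicts (M). Hence $L$ is finite, and (1) follows.

(2) Regard jets as polynomial maps, and let $\kappa_t$ be a smooth contraction of $\cJ^\circ_z$ to the identity element, with $\kappa_0$ the identity map. Put
\[ k_{u,t}=\kappa_t(j^rh_u)+(1-t)(h_u-j^rh_u),\qquad\rho_{u,t}=f\circ k_{u,t}-f. \]
Then $\rho_{u,t}\in\mm^{r+1}$ and $\rho_{u,0}=\rho_{u,1}=0$. Take $h_{u,t}=k_{u,t}\circ\phi_{\rho_{u,t}}^{-1}$.
\end{proof}

A \emph{critical component} is a component $K$ of a level set $f^{-1}(c)$ that contains a critical point.
Since $f$ is locally polynomial, $K$ is a point or a finite graph whose vertices are the critical points.
An \emph{$f$-regular neighbourhood} $N$ of $K$ is the component of $f^{-1}[c-\varepsilon,c+\varepsilon]$ containing $K$, for small $\varepsilon$. The set $N\setminus K$ is a union of half-open annuli fibred by level circles.

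Near a regular level circle $C$ there are coordinates $(y,\theta)$, $\theta\in\R/\Z$, with $f=f(C)\pm y$.
An $f$-preserving diffeomorphism that preserves $C$ and its orientation has the form
\begin{equation}\label{eq:collar}
(y,\theta)\mapsto(y,\theta+\alpha(y,\theta)),\qquad\partial_\theta\alpha>-1,
\end{equation}
with $\alpha$ unique up to an integer.
The inequality survives multiplication of $\alpha$ by any function of $y$ with values in $[0,1]$. Below, $\mu(y)$ is such a function, equal to $1$ near $0$ and of small support.

\begin{lemma}\label{lm:collar}
\begin{enumerate}
\item Let $C$ be a union of boundary circles. The subgroups of $\Stab(f,C)$ formed by the maps fixed near $C$, and by the maps infinitely tangent to the identity along $C$, include into $\Stab(f,C)$ by homotopy equivalences.
\item Let $N$ be a disjoint union of $f$-regular neighbourhoods. The restriction map from $\{h\in\Stab(f)\mid h(N)=N\}$ to $\Stab(f|_N)$ is a Serre fibration.
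\end{enumerate}
\end{lemma}

\begin{proof}
(1) Normalize $\alpha$ by $\alpha|_C=0$. The deformation $(1-t\mu)\alpha$ preserves both subgroups and ends in the smaller one.

(2) It suffices to extend to $M$ a family of paths in $\Stab(f|_N)$, parametrized by a cube and starting at the identity.
Near $\partial N$ these maps have the form \eqref{eq:collar}, and $\alpha$ is determined by continuity from its initial value $0$.
Extend $\alpha$ outwards by a continuous linear extension operator \cite{See}.
By compactness, $\partial_\theta\alpha>-1$ on a thin outer collar for all parameter values. Multiply by a function $\mu$ supported in that collar.
\end{proof}

\begin{lemma}\label{lm:atom}
Let $K$ be a critical component other than a non-degenerate local extremum, and $N$ an $f$-regular neighbourhood of it.
\begin{enumerate}
\item The path components of $\Stab(f|_N)$ are weakly contractible, and each finite subgroup injects into $\pi_0\Stab(f|_N)$.
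\item The group $\pi_0\Stab(f|_N)$ acts freely on the set of oriented edges of $K$.
\item Some finite subgroup of $\Stab(f|_N)$ maps isomorphically onto $\pi_0\Stab(f|_N)$. Its action extends, preserving $f$, to a larger $f$-regular neighbourhood.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T\subset\Stab(f|_N)$ consist of the maps that fix each critical point $z\in K$ and have jet in $\cJ_z^\circ$ there. It is an open normal subgroup of finite index.

{\bf Step 1.} \emph{$T$ is weakly contractible.}
Let $h_u$ be a family in $T$ parametrized by a sphere.
At each critical point take $h_{u,t}$ from Lemma~\ref{lm:local}.
The isotopy $h_{u,t}\circ h_u^{-1}$ is generated by a time-dependent vector field annihilating $f$.
Multiplying this field by a bump function and integrating, we deform the family within $T$ until it is fixed on a neighbourhood $V$ of the critical points.

For each edge $e$ choose a thin box $[0,1]\times[-\delta,\delta]$ on which $f=c+y$, which contains $e\setminus V$, and whose vertical sides lie in $V$. Take the boxes disjoint.
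The map $h_u$ sends each horizontal segment to an arc of the same level curve with the same germs at the ends, hence to itself. So $h_u(x,y)=(x+\alpha_u(x,y),y)$.
The deformation $(1-t\mu(y))\alpha_u$ makes the family fixed near $K$.
Finally, on each annulus of $N\setminus K$ the family now has the form \eqref{eq:collar} with $\alpha=0$ near $K$, and $(1-t)\alpha$ contracts it to the identity.

Hence $T$ is the identity path component. An element of $T$ of finite order has trivial jet at a fixed point, so it is the identity. This proves (1). Put $Q=\Stab(f|_N)/T$.

{\bf Step 2.} \emph{The action near the critical points.}
Choose the chart of Lemma~\ref{lm:local} at one point $z$ of each orbit of critical points, and carry it to the other points of the orbit by elements of $\Stab(f|_N)$.
For $q=[h]\in Q$ and each point of this orbit, exactly one element of $L_z$ lies in the same component of $\cJ_z$ as the jet of $h$ written in these charts.
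These linear maps define an $f$-preserving action $\lambda$ of $Q$ on a union $V$ of small disks around the critical points.
By Lemma~\ref{lm:local}(2), $\lambda(q)$ and $h$ permute the half-edges of $K$ in the same way.

Suppose $q$ fixes an oriented edge $e$ starting at $z$.
Since $\lambda(q)$ has finite order, it fixes the beginning of $e$ pointwise. It also preserves the two sides of $e$, on which $f-c$ has opposite signs. So it is the identity near $z$.
Then $q$ fixes all oriented edges at $z$, and their reverses. As $K$ is connected, $\lambda(q)=\id$ at all vertices, that is, $q=1$. This proves (2).

{\bf Step 3.} \emph{Extension of the action.}
For each oriented edge $e$ choose a germ $\beta_e$ of an embedding of $\R^2$ along $[0,1]\times0$, with $f\circ\beta_e=c+y$. We require that it maps this segment onto a subarc of $e$ in the positive direction, that the two remaining ends of $e$ lie in $V$, and that
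\[ \beta_{\bar e}(x,y)=\beta_e(1-x,y),\qquad\beta_{qe}=\lambda(q)\circ\beta_e\ \text{ near }(0,0), \]
where $\bar e$ is the reversed edge.
To achieve this, first choose the germs at $(0,0)$ equivariantly, which (2) allows. Then join the two germs on each edge by any flow box.

Put $\lambda(q)=\beta_{qe}\circ\beta_e^{-1}$ along the subarc. This formula does not change when $e$ is replaced by $\bar e$, so it agrees with Step 2 at both ends.
We obtain an $f$-preserving action of $Q$ near $K$, hence on a thinner $f$-regular neighbourhood.
Choose a vector field $\xi$ with $df(\xi)=1$ on a neighbourhood of $N$ with $K$ removed, invariant near $K$. Extend the action so that it commutes with the flow of $\xi$.
By the definition of $T$, the map $\lambda(q)$ represents $q$. This proves (3).
\end{proof}

\section{Reduction to Morse maps}

\begin{lemma}\label{lm:sym}
Let a finite group $G$ act effectively on a compact connected surface $V$. Let $\partial V=\partial_-\sqcup\partial_+$ be an invariant partition into unions of circles, and $X$ a finite invariant set of interior points.
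Then there is an invariant Morse function $\varphi:V\to[-1,1]$, equal to $\pm1$ on $\partial_\pm$, with the following properties.
\begin{enumerate}
\item $K=\varphi^{-1}(0)$ is a connected graph containing all the saddles. Let $N_0$ be a $\varphi$-regular neighbourhood of $K$. Each component of $\overline{V\setminus N_0}$ is a boundary collar without critical points or a disk with one critical point. The points of $X$ are minima.
\item The extremal values lie in $(-1,1)$, are distinct on distinct $G$-orbits, and can be chosen to avoid any given finite set.
\item Call a disk of $\overline{V\setminus N_0}$ \emph{unused} if it misses $X$. Suppose $h\in\Stab(\varphi|_{N_0})$ sends the boundary of each unused disk into its own $G$-orbit. Then $h$ lies in the path component of an element of $G$.
\item The inclusion $G\subset\Stab(\varphi)$ is a weak equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
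Cap the boundary circles with disks and extend the action linearly.
Take an invariant smooth triangulation whose vertices include $X$ and the centres of the caps.
After several barycentric subdivisions the closed stars of these points are disjoint and miss some triangle $\Delta$.
The vertices of $\Delta$ lie in three different orbits, being barycentres of simplices of different dimensions.
Merge the star of the centre of each $\partial_+$-cap into a single $2$-cell.

In each $2$-cell join the midpoints of consecutive edges by smooth arcs. Do this equivariantly, and so that near each midpoint the arcs form the cross $x^2=y^2$ in a chart that linearizes the stabilizer and has the edge as its $x$-axis.
This gives a connected $4$-valent graph $K$.
Its complement consists of a disk around each vertex and a disk inside each $2$-cell, and every edge of $K$ separates disks of different kinds.

A partition of unity and averaging give an invariant function $\varphi$ near $K$ which vanishes exactly on $K$, is negative on the side of the vertices, equals $y^2-x^2$ near the crosses, and is regular elsewhere.
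Remove the set $|\varphi|<\varepsilon$. Each remaining disk has coordinates in which its stabilizer acts orthogonally and $\varphi$ is radial near the boundary. If the disk contains a point of $X$ or the centre of a cap, we take that point as the origin.
Extend $\varphi$ radially, with one non-degenerate extremum.
At the centre of a cap let the extremal value have modulus greater than $1$. By uniqueness of equivariant tubular neighbourhoods, the disk $|\varphi|\geq1$ can be taken to be the cap.
The other extremal values are arbitrary in $(-1,-\varepsilon)$ or $(\varepsilon,1)$. This gives (1) and (2).

For (3), compose $h$ with an element of $G$ so that it preserves the circle of $\partial N_0$ inside $\Delta$.
It then permutes the three edges of $K$ in $\Delta$. On their other sides these edges face circles from three different orbits.
So $h$ preserves each of the three edges, hence also their endpoints and orientations. Apply Lemma~\ref{lm:atom}(2).

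For (4), consider the fibration $\Stab(\varphi)\to\Stab(\varphi|_{N_0})$.
Its fibre $\Stab(\varphi,N_0)$ is weakly contractible by Lemma~\ref{lm:collar}(1) and Theorem~\ref{th:known}(4).
By (2), (3) and Lemma~\ref{lm:atom}(1), its image is a union of weakly contractible components, each containing exactly one element of $G$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:reduction}}
Let $N$ be the union of the $f$-regular neighbourhoods, all of the same small width $\varepsilon$, of the critical components other than non-degenerate local extrema. It is invariant under $\Stab(f)$.
Choose one component $N_i$ in each orbit of $\Stab(f|_N)$. Let $c_i$ be its critical value and $G_i$ the finite group of Lemma~\ref{lm:atom}(3).
Identify the other components of that orbit with $N_i$ by $f$-preserving diffeomorphisms.
The copies of the groups $G_i$ and the permutations of identified components generate a finite group $G$, and $G\subset\Stab(f|_N)$ is a weak equivalence.

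Apply Lemma~\ref{lm:sym} to $G_i$ acting on $N_i$, with $X=\varnothing$ and $\partial_\pm=N_i\cap f^{-1}(c_i\pm\varepsilon)$.
Choose the resulting functions $\varphi_i$ to have disjoint sets of extremal values. By uniqueness of equivariant collars we may assume that $c_i+\varepsilon\varphi_i=f$ near $\partial N_i$.
Replace $f$ by $c_i+\varepsilon\varphi_i$ on every copy of $N_i$. This gives a Morse map $f'$.

The components of $N$ are exactly the components of the sets $f'^{-1}[c-\varepsilon,c+\varepsilon]$ that contain a saddle of $f'$ at level $c$. So $N$ is invariant under $\Stab(f')$.
By Lemma~\ref{lm:sym}(4) and the choice of extremal values, $G\subset\Stab(f'|_N)$ is a weak equivalence.

The group $G$ preserves both $f|_N$ and $f'|_N$, and $f=f'$ outside $N$. Hence
\[ S_G:=\{h\in\Stab(f)\mid h|_N\in G\}=\{h\in\Stab(f')\mid h|_N\in G\}. \]
By Lemma~\ref{lm:collar}(2), both inclusions $\Stab(f)\supset S_G\subset\Stab(f')$ are weak equivalences.
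They induce weak equivalences between the homotopy quotients $\Diff(M)\times_SES$ for these three subgroups $S$.
By Theorem~\ref{th:known}(1), the two outer quotients map to $\Orb(f)$ and $\Orb(f')$ by weak equivalences. All these maps respect the component of the identity. \qed

\medskip
From now on all maps are Morse. Composing with an embedding $\R\subset S^1$ does not change the orbit of a function, so in the realization statements it suffices to take $P=\R$.

\section{Splitting along a critical component}
Let $\Diff$ be an open subgroup of $\Diff(M)$ such that $S=\Stab(f)\cap\Diff$ meets every component of $\Diff$. Then $\Diff\cdot f=\Orb_f(f)$.
Let $K$ be an $S$-invariant critical component containing a saddle, and $N$ an $f$-regular neighbourhood of it.
We call the components $Y$ of $\overline{M\setminus N}$ the \emph{pieces}, and assume:
\begin{equation}\label{eq:pieces}
\text{each piece is a disk, cylinder or M\"obius band, and meets $N$ in one circle $C_Y$.}
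\end{equation}
Then $\Diff(M,N)$ is weakly contractible.
Write $\Orb_Y$ for the path component of $f|_Y$ in $\Orb(f|_Y)$.

A finite subgroup $G\subset\Diff$ is \emph{adapted} if it preserves $N$ and $f|_N$, and has the same image in $\pi_0\Stab(f|_N)$ as $S$.
For a topological group $H$, two $H$-spaces are \emph{$H$-equivalent} if they are joined by a chain of equivariant maps that are weak equivalences. Nothing is required of fixed point sets.

\begin{proposition}\label{pr:split}
\begin{enumerate}
\item If no piece is a M\"obius band, then an adapted group exists.
\item Let $G$ be adapted. Then each $g\in G$ agrees on $N$ with an element of $S$, the group $G$ acts on $\prod_Y\Orb_Y$, and $\Orb_f(f)$ is $\Diff$-equivalent to $\Diff\times_G\prod_Y\Orb_Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:collar}(2), the map $S\to\Stab(f|_N)$ is a fibration, so its image is a union of path components.

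(1) Intersect this image with the finite group of Lemma~\ref{lm:atom}(3). We get a finite group $G$ acting on a neighbourhood of $N$. It permutes the circles $C_Y$, and pieces in the same orbit are diffeomorphic.
Take one piece $Y$ from each orbit, and let $H$ be the stabilizer of $C_Y$.
In suitable coordinates $H$ acts on a collar of $C_Y$ through $\OO(2)$. These coordinates extend to an identification of $Y$ with the standard disk or cylinder, and this extends the action of $H$ over $Y$.
Extend representatives of the cosets $G/H$ arbitrarily to diffeomorphisms from $Y$ onto the other pieces of the orbit. The union of these pieces is then identified with $G\times_HY$, equivariantly near $N$.
So the action extends to $M$. Each extended element differs from an element of $S$ by an element of the connected group $\Diff(M,N)$, and therefore lies in $\Diff$.

(2) The first assertion follows from the opening sentence of the proof.
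Put $S_G=\{h\in S\mid h|_N\in G|_N\}$. By Lemma~\ref{lm:atom}(1), $G|_N$ includes into the image of $S$ by a weak equivalence. Hence so does $S_G$ into $S$.

The group $G$ normalizes $\Diff(M,N)$. If $g\in G$ and $h\in S$ agree on $N$, then $g\cdot f=(gh^{-1})\cdot f\in\Orb(f,N)$. So $G$ acts on the connected space $\Orb(f,N)$.
Consider the commutative square
\[
\begin{array}{ccc}
\Diff\times\Diff(M,N)&\xrightarrow{\ (h,k)\mapsto hk\ }&\Diff\\[2pt]
\downarrow&&\downarrow\\[2pt]
\Diff\times_G\Orb(f,N)&\xrightarrow{\ [h,u]\mapsto h\cdot u\ }&\Orb_f(f),
\end{array}
\]
whose vertical maps are $(h,k)\mapsto[h,k\cdot f]$ and $h\mapsto h\cdot f$.
They are Serre fibrations by Theorem~\ref{th:known}, since $G$ acts freely on $\Diff$. Both bases are connected, since $G$ meets every component of $\Diff$.
The upper map is a weak equivalence.
The fibre over $[\id,f]$ consists of the pairs $(g,k)$ with $g\in G$ and $gk\in S$. The upper map identifies it with the subgroup $S_G$ of the right-hand fibre $S$.
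Hence the lower map, which is $\Diff$-equivariant, is a weak equivalence.

It remains to see that the $G$-equivariant restriction $\Orb(f,N)\to\prod_Y\Orb_Y$ is a weak equivalence.
By Theorem~\ref{th:known}(3), $\Orb_Y=\Orb(f|_Y,C_Y)$. The restriction is covered by the map $\Diff(M,N)\to\prod\Diff(Y,C_Y)$ of weakly contractible groups. On fibres it is $\Stab(f,N)\to\prod\Stab(f|_Y,C_Y)$, a weak equivalence by Lemma~\ref{lm:collar}(1).
\end{proof}

\subsection{Standard position}\label{ss:standard}
Suppose $\chi(M)\geq0$ and $\Diff=\DiffId(M)$, and let $\Lambda$ be as in the Introduction. For the disk and the cylinder we also allow $\Diff$ to be the group preserving each boundary circle, and then $\Lambda=\OO(2)$.
Moving $f$ within $\Orb_f(f)$, we may assume that an adapted group $G$ lies in $\Lambda$. Then
\begin{equation}\label{eq:split}
\Orb_f(f)\ \text{ is $\Lambda$-equivalent to }\ \Lambda\times_G\prod_Y\Orb_Y .
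\end{equation}
The right-hand side is a bundle over $\Lambda/G$, so its fibre may be replaced by any $G$-equivalent space.

Parametrize one disk piece in each orbit so that its stabilizer acts orthogonally. Choose a frame at its centre that gives the same matrices. Transport the parametrization and the frame by coset representatives.
The centres form an invariant framed set $X$, and $g:Y_x\to Y_{gx}$ becomes the linear map $c(g,x)$.

Call a Morse map on a disk or a cylinder \emph{reversible} if its stabilizer contains an orientation-reversing diffeomorphism preserving each boundary circle. Its orbit component is then $\OO(2)$-invariant.
If some $c(g,x)$ is a reflection, then the stabilizer of $x$ contains a reflection, and $f|_{Y_x}$ is reversible by Proposition~\ref{pr:split}(2).

\subsection{Insertion of functions}\label{ss:insert}
We now reverse the construction.
Call a Morse function on a disk, cylinder or M\"obius band \emph{normalized} if it equals $1$ on one boundary circle, equals $-1$ on the other (if there is one), and has all critical values in $(-1,1)$.

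Start with an isometric action of $G$, a framed set $X$, and the function $\varphi$ and neighbourhood $N=N_0$ of Lemma~\ref{lm:sym}.
Parametrize the disks $Y_x$, $x\in X$, so that $G$ acts by the matrices $c(g,x)$ and $\varphi$ is radial.
For each orbit in $X$ take a normalized function $u$ on the disk, reversible if some $c(g,x)$ along this orbit is a reflection.
On all disks of the orbit replace $\varphi$ by $\psi\circ u\circ\kappa$. Here $\psi:[-1,1]\to[-1,-\varepsilon]$ is an increasing diffeomorphism that moves the critical values of $u$ off those of $\varphi$. The diffeomorphism $\kappa$ is isotopic to the identity and is chosen so that nothing changes near $\partial Y_x$.
The new space $\Orb_{Y_x}$ is equivariantly homeomorphic to $\Orb_u(u)$.

We allow two variants. If $\partial_-$ is a single circle, we may insert a normalized cylinder function into its collar, reversible if $G$ reverses that circle. If $G=\{1\}$, we may replace a disk $Y_x$ by a M\"obius band carrying a normalized function.
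Let $f$ be the resulting function.

\begin{lemma}\label{lm:insert}
Let $\Diff$ be an open subgroup of $\Diff(M)$ such that $G\subset\Diff$ and $G$ meets every component of $\Diff$. Then Proposition~\ref{pr:split} applies to $f$, and $G$ is adapted.
\end{lemma}

\begin{proof}
The group $\Stab(f)$ preserves $K=f^{-1}(0)$.
The extremal value of an unused disk is a critical value of $f$ only on the $G$-orbit of that disk. So by Lemma~\ref{lm:sym}(3) the image of $\Stab(f)$ in $\pi_0\Stab(f|_N)$ is contained in that of $G$.

Conversely, let $g\in G$. On each modified piece $g$ is an orthogonal map $c$, and it preserves $f$ near $C_Y$.
If $c$ is a rotation, write it near $C_Y$ in the form \eqref{eq:collar} and replace $\alpha$ by $\mu\alpha$. This gives an $f$-preserving diffeomorphism of the piece equal to $c$ near $C_Y$.
If $c$ is a reflection, do the same with $w^{-1}c$, where $w$ reverses the inserted function, and then compose with $w$.
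Thus $g$ agrees on $N$ with some $h\in\Stab(f)$. Since $\Diff(M,N)$ is connected, $h$ lies in the same component of $\Diff$ as $g$.
\end{proof}

\section{Functions on $2$-disks and cylinders}

\subsection{Model spaces}\label{ss:models}
Let $\cA$ be the smallest class of $\SO(2)$-manifolds that contains the point, is closed under products with the diagonal action, and with each $F$ contains
\[ \SO(2)\times_{\Z_m}F^m,\qquad m\geq1. \]
Here $\Z_m$ permutes the factors cyclically, and $\SO(2)$ acts on the first coordinate only.

We define a class $\cA^\pm$ of $\OO(2)$-manifolds in a similar way. It contains the point and is closed under products.
A \emph{mirror space} is a product $E=F\times F\times F'$, where $F\in\cA$ and $F'\in\cA^\pm$, with the involution $\gamma(a,b,c)=(b,a,sc)$.
For any two mirror spaces $(E,\gamma)$ and $(E',\gamma')$, the class $\cA^\pm$ contains $\SO(2)\times_{\Z_m}(E\times E')^m$, on which $s$ acts by
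\begin{equation}\label{eq:s}
s[\theta,(e_i,e'_i)_{i\in\Z_m}]=[-\theta,(\gamma e_{-i},\gamma'e'_{-1-i})_{i\in\Z_m}].
\end{equation}

All these spaces are closed flat manifolds. They have base points $[0,(p,\dots,p)]$, defined recursively and fixed by $s$.
The universal cover of $\SO(2)\times_{\Z_m}F^m$ is $\R\times\widetilde F^m$. Its deck group is $\pi_1F\wr_m\Z$, and $\tau_m$ is the translation of $\R$ by $1$. The map \eqref{eq:s} induces the involution of Definition~\ref{df:I}(3).
By induction we get the following dictionary.
\begin{itemize}
\item The members of $\cA$, with the class $\tau$ of the loop $\SO(2)\cdot p$, give exactly the marked pairs. Their fundamental groups form $\cP$.
\item The members of $\cA^\pm$, with $\sigma=s_*$, give exactly the marked triples.
\item The mirror spaces give exactly the members of $\cI$.
\end{itemize}
Moreover, $\widehat A$ is the group of pairs consisting of an element of $\SO(2)$, respectively $\OO(2)$, and a lift of its action to $\widetilde F$.
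Indeed, the lifted action of $\R$ commutes with the deck group $A$ and equals $\tau$ at time $1$. The lift of $s$ fixing the base point is an involution; it conjugates $A$ by $\sigma$ and $\R$ by $-1$.

For a labelled set $X$ let $F_x$ be a model space for $A_x$, the same along each orbit. The group $G$ acts on $\prod_xF_x$ by $(gp)_{gx}=c(g,x)p_x$.

\begin{proposition}\label{pr:disk}
Let $M$ be a disk or a cylinder.
\begin{enumerate}
\item For each Morse map $f$, the space $\Orb_f(f)$ is $\SO(2)$-equivalent to a member of $\cA$. If $f$ is reversible, it is $\OO(2)$-equivalent to a member of $\cA^\pm$.
\item Every member of $\cA$ arises in this way from a normalized function, and every member of $\cA^\pm$ from a reversible normalized function.
\end{enumerate}
\end{proposition}

\begin{proof}
Regard $M$ as a round disk or annulus in the plane. Let $\Lambda$ be $\SO(2)$ or $\OO(2)$, according to the assertion.

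(1) We use induction on the number of critical points.
If $f$ has no saddles, then $\Orb_f(f)$ is equivalent to a point by Theorem~\ref{th:known}(4).
Otherwise let $K$ be the critical component nearest to the outer boundary circle. It is invariant and contains a saddle.
The pieces are an outer collar without critical points, some disks and, if $M$ is an annulus, an inner cylinder. Each has fewer critical points than $M$.

Take an adapted group $G\subset\Lambda$. If $\Lambda=\SO(2)$, then $G=\Z_m$. If $\Lambda=\OO(2)$, then after a rotation $G$ is the dihedral group generated by $\Z_m$ and $s$.
In \eqref{eq:split} drop the contractible factor of the outer collar. By induction and \S\ref{ss:standard}, we may replace the other factors by models.
Let $F_0$ be the model of the inner cylinder or of the disk centred at the origin, or a point if there is no such piece.
The group $G$ acts on $F_0$ through the action of $\Lambda$. So, with $Z=\prod_{x\neq0}F_x$, the formula $[\lambda,p,z]\mapsto(\lambda p,[\lambda,z])$ defines an equivariant homeomorphism
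\begin{equation}\label{eq:centre}
\Lambda\times_G(F_0\times Z)\cong F_0\times(\Lambda\times_GZ).
\end{equation}

If $G=\Z_m$, it acts freely on $X\setminus0$. Then $Z=F^m$ with $F\in\cA$, and \eqref{eq:centre} lies in $\cA$.

Let $G$ be dihedral. An orbit in $X\setminus0$ is free, or meets the ray of angle $0$, or meets the ray of angle $\pi/m$.
Let $E$ be the product of the factors on the first ray and of one pair $F_x\times F_{sx}$ from each free orbit. Let $E'$ be the product of the factors on the second ray.
With the reflections in these rays, $E$ and $E'$ are mirror spaces.
Rotating them gives $Z=(E\times E')^m$. The reflection $s$ sends the $i$th copy of $E$ to the $(-i)$th, and the $i$th copy of $E'$ to the $(-1-i)$th.
Hence $\OO(2)\times_GZ=\SO(2)\times_{\Z_m}Z$ carries the action \eqref{eq:s}, and \eqref{eq:centre} lies in $\cA^\pm$.

(2) We use induction on dimension. The point is realized by a radial function.
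Any other model has the form \eqref{eq:centre} for a suitable cyclic or dihedral group $G$ and labelled set $X$. One free orbit suffices in the cyclic case. In the dihedral case take one free orbit and one point on the corresponding ray for each of $E$ and $E'$.
The spaces $F_0$ and $F_x$ have smaller dimension, so they are realized by normalized functions.
Apply \S\ref{ss:insert} with $\partial_+$ the outer circle, inserting the function for $F_0$ at the origin or into the inner collar. Lemma~\ref{lm:insert} and \eqref{eq:split} complete the proof.
\end{proof}

In particular, the groups $\pi_1\Orb(f)$ on the disk and on the cylinder form the class $\cP$, as proved in \cite{M14}.

\section{Proofs of Theorems~\ref{th:main} and~\ref{th:type}}
By Theorem~\ref{th:reduction} it suffices to consider Morse maps. We first locate an invariant critical component; compare \cite{KrM}, \cite{KM19} and \cite[Lemma 1.1.1]{MM}.

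\begin{lemma}\label{lm:centre}
Suppose that $M=S^2$ and $f$ has a saddle, or that $M$ is $\RP$ or the M\"obius band, or that $M$ is the Klein bottle and every regular level circle bounds a disk.
Then some $\Stab(f)$-invariant critical component contains a saddle and satisfies \eqref{eq:pieces}. All its pieces are disks, except for one cylinder containing $\partial M$ when $M$ is the M\"obius band.
\end{lemma}

\begin{proof}
On $S^2$ the Kronrod--Reeb graph of $f$ is a tree, and the components containing saddles span an invariant subtree. The centre of this subtree is a vertex or an edge. No edge can be reversed by $\Stab(f)$, so some vertex of the subtree is fixed. Its pieces are disks.

In the other cases cap the boundary, if any, by a disk with one extremum. We get a closed non-orientable surface on which every regular level circle bounds a disk, on exactly one side.
So the graph is a tree. Direct each edge away from its disk, and let $K$ be a vertex with no outgoing edge.
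All pieces of $K$ are disks, so its neighbourhood $N$ is non-orientable and contains a saddle.
Every other critical component lies in a disk and has an orientable neighbourhood. Hence $K$ is invariant.
Removing the cap turns one disk into a cylinder.
\end{proof}

\subsection{The sphere and the projective plane}
If $f$ is a Morse map on $S^2$ without saddles, then $\Orb_f(f)\simeq S^2$ by \cite[Theorem 1.9]{M06}. This accounts for the trivial group.
In all other cases Lemma~\ref{lm:centre}, formula \eqref{eq:split} and Proposition~\ref{pr:disk}(1) give
\[ \Orb_f(f)\simeq\SO(3)\times_G\prod_{x\in X}F_x=S^3\times_{G^*}\prod_{x\in X}F_x . \]
Conversely, every $G$ and every labelled set occur, by Proposition~\ref{pr:disk}(2) and Lemma~\ref{lm:insert}. This proves Theorem~\ref{th:type}.

The universal cover of this manifold is $S^3\times\prod\widetilde F_x$.
A deck transformation consists of an element $g\in G^*$ and, for each $x$, a lift $\widetilde F_x\to\widetilde F_{gx}$ of $c(g,x)$.
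By \S\ref{ss:models}, such a lift is an element of $\widehat A_x$ lying over $c(g,x)$. Composition follows the rule of Definition~\ref{df:poly}.
Hence $\pi_1\Orb(f)\cong\Pi(G,X)$, which proves the first two rows of the table.

\subsection{The M\"obius band}\label{ss:mob}
Write $M=\R\times[-1,1]/\bigl((x,y)\sim(x+1,-y)\bigr)$. The group $\Lambda=\R/2\Z$ acts by translations. It acts freely off the core circle, and the stabilizer of a point of the core is generated by a reflection.

By Lemma~\ref{lm:centre} we have \eqref{eq:split} with $G=\Z_k$. Its right-hand side is the mapping torus of a generator $t$ of $G$ acting on $\Orb_{Y_0}\times\prod F_x$, where $Y_0$ is the cylinder.
On $Y_0$ the map $t$ preserves the orientation and each boundary circle, so it is isotopic to the identity. Hence
\[ \pi_1\Orb(f)\cong A\times W,\qquad A=\pi_1\Orb_{Y_0}\in\cP, \]
where $W$ is the fundamental group of the mapping torus of $t$ on $\prod F_x$.

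If $k$ is odd, all orbits are free and $W=B\wr_k\Z$ with $B\in\cP$.
If $k=2m$, choose a point $x$ in each orbit. Let $E$ be the product of the spaces $F_x\times F_{t^mx}$ for the free orbits and $F_x$ for the orbits on the core.
With the involution $t^m$ this is a mirror space, and $\prod F_x=E\times tE\times\dots\times t^{m-1}E$.
So $W=C\wr_{m,\gamma}\Z$ with $(C,\gamma)\in\cI$.
In both cases $\pi_1\Orb(f)$ is a non-trivial member of $\cP_1$.

Call the groups $B\wr_k\Z$ with $B\in\cP$, and the \emph{twisted} groups $C\wr_{m,\gamma}\Z$ with $(C,\gamma)\in\cI$, \emph{elementary}.
Every elementary group occurs as $W$. In the first case take $G=\Z_k$ with one free orbit. In the second take $G=\Z_{2m}$ with one free orbit and one orbit on the core.
Every non-trivial member of $\cP_1$ is $A\times W$ with $A\in\cP$ and $W$ elementary.
It is realized by \S\ref{ss:insert} with $\partial_-=\partial M$, inserting a cylinder function for $A$. After a change of sign the resulting function is normalized.

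\subsection{The Klein bottle}
Write $M=\R^2/\Gamma$, where $\Gamma=\langle a,b\mid bab^{-1}=a^{-1}\rangle$.
The circle $\Lambda$ consists of the translations along the axis of the glide reflection $b$.
It acts as on the M\"obius band, now with two core circles.

If every regular level circle bounds a disk, the argument of \S\ref{ss:mob} applies without the factor $\Orb_{Y_0}$. The groups obtained in this case are exactly the elementary ones.

Suppose now that some regular level circle is essential, and let $C$ be the finite union of its images under $\Stab'(f)$.
Cut $M$ along $C$ into surfaces $Y_0,\dots,Y_{n-1}$. None is a disk and their Euler characteristics sum to zero, so each is a cylinder or a M\"obius band. Put
\[ A_i=\pi_0\Stab'(f|_{Y_i},\partial Y_i)\cong\pi_1\Orb(f|_{Y_i}). \]
This isomorphism is natural with respect to $f$-preserving diffeomorphisms.

Let $\widetilde\Diff$ be the universal covering group of $\DiffId(M)$, and $\widetilde S$ the preimage of $\Stab'(f)$.
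Since $\widetilde\Diff$ is weakly contractible, $\pi_1\Orb(f)\cong\pi_0\widetilde S$.
Lifting isotopies gives an action of $\widetilde\Diff$ on $\R^2$ that commutes with $\Gamma$. The loop $\Lambda$ acts as $b^{\pm2}$, so the action is faithful.

The preimage $\widetilde C\subset\R^2$ consists of lines that cut the plane into strips. The dual graph $L$ of this decomposition is a line.
The group $\Gamma$ acts on $L$ with finite quotient, so it contains a non-trivial translation. Since $\widetilde S$ commutes with $\Gamma$, it acts on $L$ by translations.
Let $\widetilde S_0$ be the kernel of this action. We claim that
\begin{equation}\label{eq:kernel}
\pi_0\widetilde S_0\cong A_0\times\dots\times A_{n-1}.
\end{equation}

An element of $\widetilde S_0$ preserves each line of $\widetilde C$ and commutes with its stabilizer in $\Gamma$. So it has the form \eqref{eq:collar} near $C$, and its action on $\R^2$ singles out one function $\alpha$.
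The deformation $(1-t\mu)\alpha$ shows that the subgroup of elements fixed near $\widetilde C$ includes into $\widetilde S_0$ by a homotopy equivalence.
A diffeomorphism of a cylinder or a M\"obius band that is fixed on the boundary is isotopic to the identity relative to the boundary exactly when it has a lift fixed on both boundary lines of the strip.
So this subgroup is the product of the subgroups of $\Stab'(f|_{Y_i},\partial Y_i)$ formed by the maps fixed near the boundary. Now Lemma~\ref{lm:collar}(1) gives \eqref{eq:kernel}.

\smallskip
{\bf Case 1.} \emph{Some $Y_i$ is a M\"obius band.}
Its core defines an element of $\Gamma$ acting on $L$ as a reflection. No non-trivial translation commutes with a reflection, so $\widetilde S=\widetilde S_0$.
Then $C$ is a single circle bounding two M\"obius bands, and $\pi_1\Orb(f)\cong A_0\times A_1$. This recovers the formula of \cite{MM}. By \S\ref{ss:mob} the group is a non-trivial member of $\cP_2$.

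\smallskip
{\bf Case 2.} \emph{All $Y_i$ are cylinders.}
Then $\Gamma$ acts on $L$ by translations, through an epimorphism onto $\Z$. Such an epimorphism does not vanish on $b$, so $b^2\in\widetilde S$ acts non-trivially. Hence
\[ \pi_0\widetilde S\cong(A_0\times\dots\times A_{n-1})\rtimes\langle h\rangle,\qquad\langle h\rangle\cong\Z. \]
Since $C$ is a single orbit, $h$ permutes the cylinders, and hence the factors, in one cycle.
Identify the factors by powers of $h$. The group is then determined by the automorphism of $A_0$ induced by $w=h^n|_{Y_0}$. Only its outer class matters, because we may multiply $h$ by an element of $A_0$.

The diffeomorphism $w$ preserves each boundary circle of $Y_0$.
If it preserves orientation, it is isotopic to the identity. The outer class is then trivial, and $\pi_1\Orb(f)\cong A_0\wr_n\Z$.
Otherwise $f|_{Y_0}$ is reversible and $w$ is isotopic to $s$. By Proposition~\ref{pr:disk}(1), the outer class contains an involution $\sigma$ with $(A_0,\sigma)\in\cI$, and $\pi_1\Orb(f)\cong A_0\wr_{n,\sigma}\Z$.
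In both cases the group is elementary.

\smallskip
Conversely, a non-trivial member of $\cP_2$ is a non-empty product of elementary groups, at most two of them twisted.
A single factor was realized at the beginning of this subsection.
A product of two or more factors is a product of two non-trivial members of $\cP_1$. Realize them by normalized functions $u_0$ and $u_1$ on M\"obius bands, glue $u_0$ to $2-u_1$ along collars of the boundaries, and apply Case 1.

\subsection{Surfaces of negative Euler characteristic}
Let $g$ be the genus of $M$ if $M$ is non-orientable, and put $g=0$ otherwise.
The surface contains at most $g$ disjoint M\"obius bands. So $\pi_1\Orb(f)\in\cP_g$ by Theorem~\ref{th:known}(5), Proposition~\ref{pr:disk} and \S\ref{ss:mob}.

Conversely, take $A\times W_1\times\dots\times W_k$ with $A\in\cP$, twisted groups $W_j$, and $k\leq g$.
The surface $M$ is obtained from a connected surface $V$ by replacing $k$ disks with M\"obius bands.
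Apply \S\ref{ss:insert} to $V$, with $G=\{1\}$, $\partial_+=\partial V$ and $|X|=k+1$. Insert a disk function realizing $A$ and M\"obius bands realizing the groups $W_j$.
Since $\DiffId(M)$ is contractible, Lemma~\ref{lm:insert} and Proposition~\ref{pr:split}(2) give $\pi_1\Orb(f)\cong A\times W_1\times\dots\times W_k$.

The disk and the cylinder are covered by Proposition~\ref{pr:disk}. Theorem~\ref{th:main} is proved. \qed

\begin{remark}\label{rm:KM}
The converse part of \cite[Theorem 2.6]{KM}, as stated in the arXiv version, allows an arbitrary involution on the M\"obius band. It therefore includes the group $(\Z^4\times\Z^2)\rtimes\Z$, where $\Z$ shifts the coordinates of both factors cyclically. We check that this group lies in no class $\cP_g$, so that statement needs the restriction to $\cI$.

This is a Bieberbach group with holonomy $\Z_4$, and a generator of the holonomy has eigenvalue $-1$ twice and eigenvalue $i$ once.
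We show by induction on the rank that, for a member of $\cP_g$ with holonomy $\Z_4$, the multiplicity of $-1$ is at most that of $i$.

Holonomy groups multiply under products, so we may assume that the group is elementary, say $C^m\rtimes\Z$.
Suppose $C$ has non-trivial holonomy $\Phi$. Then $\Phi^m\subset\Z_4$ forces $m=1$. The group $\Z_4$ is generated by $\Phi$ and an element of order at most two, so $\Phi=\Z_4$, and the induction hypothesis for $C$ applies.
Suppose $C$ is abelian. In the untwisted case $m=4$ and the two multiplicities are equal.
In the twisted case let $\gamma$ have $p$ eigenvalues $1$ and $q$ eigenvalues $-1$. By induction on Definition~\ref{df:I}, every involution in $\cI$ has non-positive trace on the translation lattice. So $p\leq q$ and $q>0$. Then the holonomy has order $2m$, so $m=2$, and the multiplicities of $-1$ and $i$ are $p$ and $q$.
\end{remark}

\begin{thebibliography}{99}

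\bibitem{Bu} R.~Budney, \emph{Topology of knot spaces in dimension 3}, Proc. London Math. Soc. 101 (2010).

\bibitem{EE} C.~J.~Earle, J.~Eells, \emph{A fibre bundle description of Teichm\"uller theory}, J. Differential Geom. 3 (1969).

\bibitem{ES} C.~J.~Earle, A.~Schatz, \emph{Teichm\"uller theory for surfaces with boundary}, J. Differential Geom. 4 (1970).

\bibitem{Fe} B.~Feshchenko, \emph{Deformations of smooth functions on $2$-torus}, arXiv:1903.01753; \emph{Deformations of circle-valued functions on $2$-torus}, arXiv:2104.06151.

\bibitem{Gr} A.~Gramain, \emph{Le type d'homotopie du groupe des diff\'eomorphismes d'une surface compacte}, Ann. Sci. \'Ecole Norm. Sup. 6 (1973).

\bibitem{Ho} G.~Hochschild, \emph{The structure of Lie groups}, Holden-Day, 1965.

\bibitem{Ja} K.~J\"anich, \emph{Symmetry properties of singularities of $C^\infty$-functions}, Math. Ann. 238 (1978).

\bibitem{KrM} A.~Kravchenko, S.~Maksymenko, \emph{Automorphisms of Kronrod--Reeb graphs of Morse functions on $2$-sphere}, arXiv:1903.09721.

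\bibitem{Ku13} E.~A.~Kudryavtseva, \emph{On the homotopy type of spaces of Morse functions on surfaces}, Sb. Math. 204 (2013).

\bibitem{Ku16} E.~A.~Kudryavtseva, \emph{Topology of the spaces of functions with prescribed singularities on surfaces}, arXiv:1601.02283.

\bibitem{KM19} I.~Kuznietsova, S.~Maksymenko, \emph{Homotopy properties of smooth functions on the M\"obius band}, arXiv:1901.03528.

\bibitem{KM} I.~Kuznietsova, S.~Maksymenko, \emph{Deformational symmetries of smooth functions on non-orientable surfaces}, arXiv:2308.00577.

\bibitem{M06} S.~Maksymenko, \emph{Homotopy types of stabilizers and orbits of Morse functions on surfaces}, Ann. Global Anal. Geom. 29 (2006); arXiv:math/0310067.

\bibitem{M10} S.~Maksymenko, \emph{Functions with isolated singularities on surfaces}, arXiv:0806.4704.

\bibitem{M12} S.~Maksymenko, \emph{Functions with isolated singularities on surfaces, II}, arXiv:1205.4196.

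\bibitem{M14} S.~Maksymenko, \emph{Structure of the fundamental groups of orbits of smooth functions on surfaces}, arXiv:1408.2612.

\bibitem{M20} S.~Maksymenko, \emph{Deformations of functions on surfaces by isotopic to the identity diffeomorphisms}, Topology Appl. 282 (2020); arXiv:1311.3347.

\bibitem{MF} S.~Maksymenko, B.~Feshchenko, \emph{Smooth functions on $2$-torus whose Kronrod--Reeb graph contains a cycle}, arXiv:1411.6863.

\bibitem{MM} B.~Mazhar, S.~Maksymenko, \emph{Smooth functions that split a Klein bottle into two M\"obius bands}, arXiv:2508.19636.

\bibitem{See} R.~T.~Seeley, \emph{Extension of $C^\infty$ functions defined in a half space}, Proc. Amer. Math. Soc. 15 (1964).

\bibitem{Se} F.~Sergeraert, \emph{Un th\'eor\`eme de fonctions implicites sur certains espaces de Fr\'echet et quelques applications}, Ann. Sci. \'Ecole Norm. Sup. 5 (1972).

\bibitem{Sm} S.~Smale, \emph{Diffeomorphisms of the $2$-sphere}, Proc. Amer. Math. Soc. 10 (1959).

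\bibitem{To} J.-C.~Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.

\end{thebibliography}

\end{document}
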